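\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T_L}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Nc}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dW}{\operatorname{d_W}}
\newcommand{\dK}{\operatorname{d_K}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\\}

\title[Fluctuations of viscosity and permeability]{Gaussian fluctuations of the effective viscosity and of the Darcy permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

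\begin{document}

\begin{abstract}
Consider a steady Stokes flow around random solid grains in a periodic box of side $L$ in dimension $d\ge2$. We show that the effective coefficient of the box has variance asymptotic to a positive multiple of $L^{-d}$ and satisfies a central limit theorem with rate $L^{-d/2}$ in the Wasserstein and Kolmogorov distances. Two coefficients are treated. The first is the inverse viscosity of a Poisson suspension of rigid balls, at every subcritical intensity. The second is the permeability of the pore space of Bernoulli site percolation, at every supercritical porosity. No dilution or separation of the grains is assumed, and the rate has no logarithmic correction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a viscous incompressible fluid that contains random solid grains. If the grains move freely, the mixture behaves at large scales like a fluid with an effective viscosity. If they are fixed, it obeys Darcy's law with an effective permeability; see~\cite{Torquato}. In practice these coefficients are computed on a finite sample of side $L$, and the outcome is given Gaussian error bars, as in the representative volume method~\cite{Kanit}. Our purpose is to prove that the outcome is indeed asymptotically Gaussian, with fluctuations of size $L^{-d/2}$.

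For uniformly elliptic equations in divergence form, the corresponding question is well understood. Central limit theorems for the effective conductance were obtained in~\cite{BSW,Nolen,Rossignol}, and the rate $L^{-d/2}$ was reached up to logarithms in~\cite{GN,DGO}. Less is known for Stokes flow. Darcy's law in random media was derived in~\cite{BK} and the effective viscosity in~\cite{DG21}. Quantitative corrector estimates for uniformly separated particles were proved in~\cite{DG22}, and qualitative results without uniform separation in~\cite{D22,DG23}. Fluctuations have been described in the dilute Brinkman regime~\cite{HJ}. To our knowledge, no limit law was available for either coefficient at a fixed positive volume fraction, even for separated grains.

We settle this question for a standard model of each kind, in the entire non-degenerate percolation phase. Let $A_L$ be the inverse viscosity of a periodic Poisson suspension of rigid balls, or the permeability of a periodic percolation pore space. For every unit loading $\xi$, we prove in Theorem~\ref{th:main} that
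\[
L^d\Var[\xi\cdot A_L\xi]\to\sigma^2\in(0,\infty),\qquad
(\dW+\dK)\bigg(\frac{\xi\cdot(A_L-\E A_L)\xi}{\Var[\xi\cdot A_L\xi]^{1/2}},\Nc\bigg)\lesssim L^{-\frac d2}.
\]
This is the Berry--Esseen rate for a sum of $L^d$ independent variables.

The proof uses Stein's method in the form of second-order Poincar\'e inequalities~\cite{Chat,LPS}. It requires estimates on the effect of inserting one or two grains, which occupy Section~\ref{sec:sens}. A new grain is a new linear constraint, so that its effect is an orthogonal projection $P_x$.
\begin{itemize}
\item \emph{One grain.} We bound all moments of the insertion cost. We follow the bootstrap between a variance inequality and Caccioppoli's inequality that was developed in~\cite{GO,JO} and applied to suspensions in~\cite{DG22}. Here regularity only holds above a random scale, as on percolation clusters~\cite{AD}. The resulting loss of stochastic integrability is absorbed by running the bootstrap on tails.
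\item \emph{Two grains.} The interaction of two grains is a bilinear term plus an error of order $\|P_xP_y\|^2$. The bilinear term is the kernel of a singular integral. We estimate it as an operator, as in the Gaussian setting of~\cite{Chat,DO}, which avoids the logarithm. We then show that $\|P_xP_y\|^2$ is integrable in $y$. No pointwise bound on a Green's function is needed.
\end{itemize}
The limit theorem is deduced in Section~\ref{sec:appl}. The two models are distinguished only through a few constructions of divergence-free fields, which are given in Appendix~\ref{app}.

\medskip
{\bf Notation.}
\begin{itemize}
\item Constants $C$, and those implicit in $\lesssim$, depend on the model and on the indicated exponents, but not on $L$. The letter $k$ is an exponent that depends only on $d$ and may increase from line to line.
\item $Q_r(x)$ is the open cube of side $r$ centered at $x$, and $B_r(x)$ is the Euclidean ball. We omit $x$ when it is $0$. Distances and diameters are taken in the maximum norm.
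\item $\T=\R^d/L\Z^d$, with $L$ a large integer. Objects on $\T$ are identified with their periodic extensions. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2(\T)$, and $\|\cdot\|_q$ for the norm of $L^q(\p)$.
\item $\fint$ is the averaged integral, and $\varphi_r=r^{-d}\varphi(\cdot/r)$, where $\varphi$ is a smooth even probability density supported in $Q_1$.
\item $\dW$ and $\dK$ are the $1$-Wasserstein and Kolmogorov distances, and $\Nc$ is a standard Gaussian variable.
\end{itemize}

\section{Sensitivity of Stokes flow to the insertion of grains}\label{sec:sens}

\subsection{The two models}
Let $\omega$ be a Poisson point process of intensity $\lambda>0$ on $\T$. The solid phase is $I=\bigcup_{x\in\omega}G_x$. The grains $G_x$ and the admissible velocity fields $z\in H^1_{\rm loc}(\R^d)^d$ are specified in one of two ways.
\begin{itemize}
\item[(S)] \emph{Suspension.} Here $G_x=B_1(x)$, and $\lambda<\lambda_c$, the critical intensity of the Boolean model. The field $z$ is the sum of a periodic field and of $x\mapsto Ex$ for some symmetric trace-free matrix $E$. We set
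\[\D z=m(z)=\tfrac12(\nabla z+\nabla z^T),\]
and we require $\Div z=0$ everywhere and $\D z=0$ in $I$. The loading $\xi$ is a symmetric trace-free matrix.
\item[(D)] \emph{Porous medium.} Here $G_x$ is the cell of the grid $\Z^d+[0,1)^d$ that contains $x$. Cells are thus independently fluid with probability $e^{-\lambda}$, which we assume to exceed the critical value for site percolation on $\Z^d$. The field $z$ is periodic. We set
\[\D z=\nabla z,\qquad m(z)=z,\]
and we require $\Div z=0$ everywhere and $z=0$ in $I$. The loading $\xi$ is a vector.
\end{itemize}
We define $F$ and the symmetric tensor $A_L$ by
\begin{equation}\label{eq:F}
F=L^d\,\xi\cdot A_L\xi:=\max_{z\text{ admissible}}\int_{\T}\big(2\xi\cdot m(z)-|\D z|^2\big).
\end{equation}
In model (D), $A_L$ is the permeability; we set it to $0$ if $\omega$ is empty. In model (S), $A_L$ is the inverse of the effective viscosity $\mathsf B_L$, where $E\cdot\mathsf B_LE$ is the minimum of $\fint_{\T}|\D z|^2$ over admissible fields with linear part $E$. We fix $|\xi|=1$.

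Let $v$ be a maximizer and set $\tau=\D v$. Let $\Pi=\Pi_\omega$ be the orthogonal projection of $L^2(\T)$ onto the closed subspace $V_\omega=\{\D z:z\text{ admissible}\}$. For admissible $z$ we have $\int_{\T}\xi\cdot m(z)=\langle\tau,\D z\rangle$. In particular $F=\|\tau\|^2$ and $\fint_{\T}m(v)=A_L\xi$.

Write $D_xX=X(\omega+\delta_x)-X(\omega)$ and $D^2_{x,y}=D_xD_y$. Since $V_{\omega+\delta_x}\subset V_\omega$, the operator $P_x:=\Pi_\omega-\Pi_{\omega+\delta_x}$ is an orthogonal projection. For $\omega\ne\varnothing$,
\begin{equation}\label{eq:proj}
D_x\tau=-P_x\tau,\qquad D_xF=-\|P_x\tau\|^2.
\end{equation}

On an open set $U\subset\R^d$, a field is called admissible if it satisfies the constraints in $U$, with no periodicity. It is a \emph{solution with source $g$} if moreover $\int(\D z-g)\cdot\D z'=0$ for all admissible $z'$ with compact support in $U$. When $g=0$ we call it a \emph{free solution}. We use the same terms for $\D z$. Periodizing the test field shows that $\Pi g$ is a solution with source $g$ in $\R^d$. It also shows that $v$ is a free solution, because $\int m(z')=0$ for every compactly supported divergence-free $z'$.

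\subsection{Random length scales}
We first define a length $b_0(x)\ge4$ that measures the local geometry.

In model (S), fix $\delta\in(0,\frac12)$ such that $\lambda(1+2\delta)^d<\lambda_c$, and call \emph{clusters} the components of $\bigcup_{x\in\omega}B_{1+2\delta}(x)$. These enlarged balls are subcritical, so cluster diameters have exponential tails~\cite{MR}. Let $b_0(x)$ be $4$ plus the largest diameter of a cluster that meets $B_2(x)$.

In model (D), \emph{clusters} are the components of the graph of fluid cells that share a face. We use the following fact from~\cite{GM,PP}. Except with probability $Ce^{-\ell/C}$, the percolation restricted to a box of side $\ell$ has exactly one cluster of diameter at least $\ell/100$, and this cluster touches all faces. Let $b_0(x)$ be the least number $\ge4$ such that the following hold, both for $\omega$ and for $\omega+\delta_x$:
\begin{itemize}
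\item there is a unique infinite cluster, and $Q_{b_0(x)}(x)$ contains one of its cells as well as a solid cell;
\item if $x$ lies in a finite cluster, this cluster is contained in $Q_{b_0(x)}(x)$;
\item for $b_0(x)\le\ell\le L/4$, two cells of $Q_\ell(x)$ in the same cluster are joined by a fluid path in $Q_{4\ell}(x)$.
\end{itemize}
To estimate $b_0(x)$, apply the quoted fact to concentric boxes and to overlapping boxes of side $L/10$. Inserting $\delta_x$ multiplies probabilities by at most a constant.

In both models, therefore, $\p[b_0(x)>\ell]\lesssim e^{-\ell/C}$ for $\ell\le L$. Fix a small $\kappa=\kappa(d)>0$ and then large constants $N,C_0,C_1$, in this order. Set
\begin{align*}
b(x)&:=\sup\nolimits_y\big(b_0(y)-\kappa|x-y|\big),\\
\rho_0(x)&:=\inf\Big\{r_0\ge C_1b(x):\ \fint_{Q_r(x)}b^N\le C_0\text{ for all }r\ge r_0\Big\},\\
\rho(x)&:=\sup\nolimits_y\big(\rho_0(y)-\kappa|x-y|\big).
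\end{align*}
The functions $b$ and $\rho$ are $\kappa$-Lipschitz. In particular $b\lesssim r^{d/N}$ on $Q_r(x)$ when $r\ge\rho(x)$. For every $q<\infty$,
\begin{equation}\label{eq:tail}
\p[\rho(x)>r]\lesssim_qr^{-q},\qquad 1\le r\le L.
\end{equation}
To see this, take $c>0$ small. Outside an event of probability $Ce^{-r^c/C}$, the field $b$ agrees on $Q_r(x)$ with a field that has bounded moments and whose size and range of dependence are $O(r^c)$. Hoeffding's inequality controls the average of its $N$th power. A union bound over dyadic radii and over $y$ gives~\eqref{eq:tail}; radii larger than $L$ are handled by periodicity.

Let $\Omega_L$ be the event that $\omega\ne\varnothing$ and $\sup\rho\le\sqrt L$. Its complement has probability $O(L^{-q})$ for every $q$. On the other hand $\|\tau\|+\|m(v)\|\lesssim L^k$ for all $\omega$, by Poincar\'e's inequality (with $v=0$ in model (D) if $\omega$ is empty). Hence the complement of $\Omega_L$ contributes $O(L^{-q})$ to every expectation below. \emph{All pathwise statements are made on $\Omega_L$}, and we reset $b=\rho=L$ outside it. Then $\rho(x)$ has bounded moments of all orders. We abbreviate
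\[Q_*(x):=Q_{\rho(x)}(x),\qquad[g](x):=\Big(\fint_{Q_*(x)}|g|^2\Big)^\frac12.\]

The next lemma contains everything that we use about the geometry. It is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:surg}
The following hold in both models.
\begin{enumerate}[(i)]
\item If $r\ge\rho(x)$ and $z$ is admissible in $Q_{2r}(x)$, then
\[\fint_{Q_r(x)}|m(z)|\lesssim\Big(\fint_{Q_{2r}(x)}|\D z|^\frac32\Big)^\frac23.\]
\item There is a linear map $R_x$ such that, for admissible $z$, the field $z-R_xz$ is admissible for $\omega+\delta_x$. The field $R_xz$ is supported in $Q_*(x)$, depends only on $z$ and $\omega$ in this cube, and satisfies
\[\|\D R_xz\|^2\lesssim\rho(x)^k\int_{Q_*(x)}|\D z|^2.\]
\item Given $\eta\in C_c^\infty(Q_1)$ and $\theta>0$, there are $\e\in(0,1)$ and $C_{\eta,\theta}$ with the following property. If $r\ge\max\{\rho(x),C_{\eta,\theta}\}$ and $z$ is admissible in $Q_{4r}(x)$, there is an admissible $z'$ with compact support in $Q_r(x)$ such that
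\[\qquad\fint_{Q_r(x)}\big|\D z'-\eta(\tfrac{\cdot-x}r)\D z\big|^2\le\theta\fint_{Q_{4r}(x)}|\D z|^2+C_{\eta,\theta}\fint_{Q_r(x)}|m(z)*\varphi_{\e r}|^2.\]
\item For each loading $\xi'$ there is an admissible $z_{\xi'}$ with $\fint_{\T}m(z_{\xi'})=\xi'$. The norms of $\D z_{\xi'}$ and $m(z_{\xi'})$ in $L^2(Q_1(x))$ are at most $Cb(x)^k|\xi'|$. On $Q_1(x)$, these fields are computed from the medium within distance $Cb(x)$, by a $\Z^d$-covariant rule that does not depend on $L$.
\end{enumerate}
\end{lem}

For $\zeta\in V_\omega$, the number $\|P_x\zeta\|$ is the distance from $\zeta$ to $V_{\omega+\delta_x}$. Item~(ii) therefore gives
\begin{equation}\label{eq:loc}
\|P_x\zeta\|^2\lesssim\rho(x)^k\int_{Q_*(x)}|\zeta|^2,\qquad\zeta\in V_\omega.
\end{equation}
By duality, every $\zeta$ in the range of $P_x$ can be written as
\begin{equation}\label{eq:dual}
\zeta=\Pi g,\qquad\text{with $g$ supported in $Q_*(x)$ and }\|g\|\lesssim\rho(x)^k\|\zeta\|.
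\end{equation}

\subsection{Regularity above the random scale}

\begin{lem}\label{lem:reg}
Let $\theta>0$ and $r\ge\max\{\rho(x),C_\theta\}$. A solution $z$ with source $g$ in $Q_{4r}(x)$ satisfies, with $\e=\e(\theta)$,
\begin{equation}\label{eq:cacc}
\fint_{Q_{r/2}(x)}|\D z|^2\le\theta\fint_{Q_{4r}(x)}|\D z|^2+C_\theta\fint_{Q_r(x)}\big(|m(z)*\varphi_{\e r}|^2+|g|^2\big).
\end{equation}
Moreover, there are $p>2$ and $\alpha\in(0,1)$ such that, for $\rho(x)\le r\le R$,
\begin{align}
\int_{\T}[\Pi g]^p&\lesssim\int_{\T}[g]^p&&\text{for all $g\in L^2(\T)$},\label{eq:meyers}\\
\int_{Q_r(x)}|\D z|^2&\lesssim\Big(\frac rR\Big)^\alpha\int_{Q_R(x)}|\D z|^2&&\text{if $z$ is a free solution in $Q_R(x)$},\label{eq:int}\\
\int_{\T\setminus Q_R(x)}|\Pi g|^2&\lesssim\Big(\frac rR\Big)^\alpha\|g\|^2&&\text{if $g$ is supported in $Q_r(x)$}.\label{eq:ext}
\end{align}
\end{lem}

\begin{proof}
Take $0\le\eta\le1$ equal to $1$ on $Q_{1/2}$, and set $\eta_r=\eta(\frac{\cdot-x}r)$. Testing with the field $z'$ of Lemma~\ref{lem:surg}(iii), we get
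\[\int\eta_r|\D z|^2=\int\D z\cdot(\eta_r\D z-\D z')+\int g\cdot\D z'.\]
Young's inequality gives~\eqref{eq:cacc}, if the lemma is applied with a small multiple of $\theta^2$. By Lemma~\ref{lem:surg}(i), the mollified term in~\eqref{eq:cacc} is at most $C_\theta(\fint_{Q_{4r}(x)}|\D z|^{3/2})^{4/3}$.

Since $\rho$ varies slowly, we can partition $\R^d$ into dyadic cubes whose sides are comparable to the local value of $\rho$. Let $f$ and $\bar g$ be the step functions given by the quadratic means of $|\D z|$ and $|g|$ on these cubes. For a dimensional constant $K$ and for cubes of \emph{all} sizes,
\[\fint_{Q_r(y)}f^2\le K\theta\fint_{Q_{Kr}(y)}f^2+C_\theta\Big(\fint_{Q_{Kr}(y)}f^\frac32\Big)^\frac43+C_\theta\fint_{Q_{Kr}(y)}\bar g^2.\]
For $r\ge\rho(y)$ this follows from the previous paragraph, provided that $C_1\ge C_\theta$. For $r<\rho(y)$ it holds because $Q_r(y)$ meets boundedly many cubes of the partition, each of which fills a fixed proportion of $Q_{2r}(y)$.

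We choose $\theta$ small in terms of $d$, and then $C_1$. Gehring's lemma, in the form of~\cite{GiM} that allows a small multiple of $\fint f^2$ on the right, provides $p>2$ such that
\[\Big(\fint_{Q_R(x)}f^p\Big)^\frac1p\lesssim\Big(\fint_{Q_{CR}(x)}|\D z|^2\Big)^\frac12+\Big(\fint_{Q_{CR}(x)}\bar g^p\Big)^\frac1p\]
for solutions in $Q_{CR}(x)$ with $R\ge\rho(x)$. The choice $R=L$ and the bound $\|\Pi g\|\le\|g\|$ give~\eqref{eq:meyers}. For $g=0$, H\"older's inequality gives~\eqref{eq:int}.

Finally, let $h$ vanish on $Q_R(x)$, with $R\le L$. Then $\Pi h$ is a free solution there. By~\eqref{eq:int}, $|\langle\Pi g,h\rangle|=|\langle g,\Pi h\rangle|\lesssim(r/R)^{\alpha/2}\|g\|\|h\|$, which is~\eqref{eq:ext}.
\end{proof}

\subsection{First-order differences}

\begin{prop}\label{prop:first}
Set $e(x):=\int_{Q_*(x)}|\tau|^2$. For all $q<\infty$ and all $x$,
\[\|e(x)\|_q+\|D_xF\|_q\lesssim_q1.\]
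In addition, $\Var[m(v)*\varphi_R(x)]\lesssim R^{-d+\alpha/2}$ for $1\le R\le L$.
\end{prop}

\begin{proof}
Fix $q>2d/\alpha$ and $q'>q$, and set $M:=1+\sup_x\|e(x)\|_{q'}$, which is finite. By~\eqref{eq:proj} and~\eqref{eq:loc}, the bound on $D_xF$ follows from the bound on $e$. We argue in three steps.

\step1{Concentration of spatial averages.}
Let $X=m(v)*\varphi_R(y)$ with $1\le R\le L$. We claim that
\begin{equation}\label{eq:conc}
\|X-\E X\|_{2q}^2\lesssim R^{-d+\frac\alpha2}M.
\end{equation}
We treat each component separately. The Poincar\'e inequality $\Var[Y]\le\lambda\,\E\int|D_xY|^2dx$ holds for Poisson functionals~\cite{LP}. Applying it to $X$ and to $|X-\E X|^q$, and using H\"older's and Young's inequalities, we find
\begin{equation}\label{eq:Pq}
\E|X-\E X|^{2q}\lesssim\E\Big(\int|D_xX|^2dx\Big)^q+\E\int|D_xX|^{2q}dx.
\end{equation}

Set $R'=\max\{R,\rho(y)\}$. By Lemma~\ref{lem:surg}(i), there is $g$ supported in $Q_{2R'}(y)$, with $\|g\|^2\lesssim\rho(y)^dR^{-d}$, such that $m(z)*\varphi_R(y)=\langle g,\D z\rangle$ for all admissible $z$. By~\eqref{eq:proj}, $D_xX=-\langle P_x\Pi g,P_x\tau\rangle$. Hence~\eqref{eq:loc} gives
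\begin{equation}\label{eq:DX}
|D_xX|^2\lesssim\rho(x)^ke(x)\int_{Q_*(x)}|\Pi g|^2.
\end{equation}
For $n\in\Z^d$, let $H_n$ be the integral of $\rho(x)^ke(x)$ over those $x$ for which $Q_*(x)$ meets $Q_1(n)$. By~\eqref{eq:tail} and the inequalities of Minkowski and H\"older, $\|H_n\|_{q''}\lesssim M$ for $q<q''<q'$. We integrate~\eqref{eq:DX} and use~\eqref{eq:ext} on dyadic annuli:
\[\int|D_xX|^2dx\lesssim\rho(y)^kR^{-d}\sum_{j\ge0}2^{-j\alpha}\max_{|n-y|\le2^jR}H_n.\]
The $L^{q''}$ norm of the maximum is $\lesssim(2^jR)^{d/q}M$, and $d/q<\alpha/2$. This bounds the first term in~\eqref{eq:Pq}. For the second term, \eqref{eq:DX} and~\eqref{eq:ext} give
\[|D_xX|^2\lesssim\rho(x)^k\rho(y)^ke(x)R^{-d}\big(1+|x-y|/R\big)^{-\alpha}.\]
The integral of the $q$th power has expectation $\lesssim R^{d-dq}M^q$. This proves~\eqref{eq:conc}.

\step2{Concentration of the averaged energy.}
Set $W_R(y)=\fint_{Q_R(y)}|\tau|^2$. We claim that, for a large constant $K$ and $C\le R\le L/2$,
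\begin{equation}\label{eq:W}
\sup\nolimits_y\|(W_R(y)-K)_+\|_q\lesssim R^{-d+\frac\alpha2}M.
\end{equation}
The identity $\|\tau\|^2=\int_{\T}\xi\cdot m(v)$ and Lemma~\ref{lem:surg}(i) show that $\fint_{\T}(|m(v)|+|\tau|^2)\lesssim1$. By stationarity, the field $X=m(v)*\varphi_{2\e R}$ thus has bounded expectation.

If $\rho(y)\le R$, we apply~\eqref{eq:cacc} to $v$ with $\theta=\frac12$ and $r=2R$, and we split $Q_{8R}(y)$ into $8^d$ cubes $Q_R(y_i)$. If $\rho(y)>R$, we use $W_R(y)\le R^{-d}e(y)$. For $K$ large, we obtain in both cases
\[(W_R(y)-K)_+\le\frac1{2\cdot8^d}\sum_i(W_R(y_i)-K)_++C\fint_{Q_{2R}(y)}|X-\E X|^2+R^{-d}e(y).\]
Taking $L^q$ norms, absorbing the first term and using~\eqref{eq:conc}, we get~\eqref{eq:W}.

\step3{Closing the estimate.}
We always have $e(y)\lesssim L^k$. We can thus fix $c\in(0,\frac1{2d})$, depending only on $d$, such that $R:=t^c\le L/2$ whenever $\p[e(y)>t]>0$. Let $t$ be large. On the event $\{\rho(y)\le R^{1/4}\}$, estimate~\eqref{eq:int} gives $e(y)\lesssim R^{d-3\alpha/4}W_R(y)$. Since $R^d\le\sqrt t$, the inequality $e(y)>t$ then forces $W_R(y)-K\gtrsim tR^{-d+3\alpha/4}$. By~\eqref{eq:tail} and~\eqref{eq:W},
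\[\p[e(y)>t]\lesssim t^{-2q}+M^qt^{-q(1+c\alpha/4)}.\]
We choose $q'=q(1+c\alpha/8)$ and integrate in $t$. This yields $M^{q'}\lesssim M^q$, hence $M\lesssim1$. The variance bound now follows from~\eqref{eq:conc}.
\end{proof}

\subsection{Second-order differences}
Let $\gamma(x,y)\in[0,1]$ be the operator norm of $P_xP_y$. These projections have infinite rank, so the energy estimate alone does not make $\gamma^2$ integrable. The proof below uses the compactness that is contained in~\eqref{eq:cacc}.

\begin{lem}\label{lem:angle}
For all $q<\infty$ and all $x$,
\[\Big\|\int_{\T}(1+|x-y|)^{\frac\alpha8}\gamma(x,y)^2dy\Big\|_q\lesssim_q1.\]
\end{lem}

\begin{proof}
Let $s\le L$ be large and let $\mathcal A=\{y\in\T:s\le|x-y|\le2s\}$. It suffices to prove $\|\int_{\mathcal A}\gamma^2dy\|_q\lesssim s^{-\alpha/4}$. Fix a small $\beta>0$. By~\eqref{eq:tail} and $\gamma\le1$, we may restrict to the event that $\rho\le s^\beta$ on $Q_{8s}(x)$.

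For $y\in\mathcal A$, choose measurably a unit vector $\zeta_y=\D z_y$ in the range of $P_y$ with $\|P_x\zeta_y\|\ge\gamma(x,y)/2$; take $\zeta_y=0$ if $P_y=0$. By~\eqref{eq:dual}, each $z_y$ is a free solution in $Q_s(x)$. Set $r=\sqrt s$ and
\[J(w):=\int_{\mathcal A}\int_{Q_{r/2}(w)}|\zeta_y|^2\,dy\lesssim s^d.\]
Let $\e$ correspond to $\theta=\frac12$ in~\eqref{eq:cacc}, and let $w\in Q_s(x)$. As in the previous proof, $m(z_y)*\varphi_{\e r}(w)=\langle\Pi g,\zeta_y\rangle$, where $g$ does not depend on $y$ and $\|g\|^2\lesssim r^{-d}$. By~\eqref{eq:loc},
\[\int_{\mathcal A}|m(z_y)*\varphi_{\e r}(w)|^2dy\le\int_{\mathcal A}\|P_y\Pi g\|^2dy\lesssim s^{k\beta}r^{-d}.\]
We apply~\eqref{eq:cacc} to each $z_y$ and integrate in $y$. For $w\in Q_{s/2}(x)$ this gives
\[J(w)\le\tfrac12\sup_{|w'-w|\le2r}J(w')+Cs^{k\beta}.\]
Starting at $w=x$, we may iterate this inequality $\lfloor\sqrt s/10\rfloor$ times. Hence $J(x)\lesssim s^{k\beta}$. By~\eqref{eq:loc} and~\eqref{eq:int},
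\[\int_{\mathcal A}\gamma(x,y)^2dy\lesssim s^{k\beta}\int_{\mathcal A}\int_{Q_*(x)}|\zeta_y|^2dy\lesssim s^{k\beta}r^{-\alpha}J(x)\lesssim s^{k\beta-\frac\alpha2}.\]
It remains to choose $\beta$ small.
\end{proof}

\begin{prop}\label{prop:second}
For $j\in\{2,4\}$, $q<\infty$ and all $x$,
\begin{equation}\label{eq:D2a}
\Big\|\int_{\T}|D^2_{x,y}F|^jdy\Big\|_q\lesssim_q1.
\end{equation}
Moreover, let $(a_y)$ be any random field, possibly dependent on $\omega$, with $\sup_y\|a_y\|_q\lesssim_q1$ for all $q$. Then
\begin{equation}\label{eq:D2b}
\E\int_{\T}\Big(\int_{\T}a_y\,D^2_{x,y}F\,dy\Big)^2dx\lesssim L^d.
\end{equation}
\end{prop}

\begin{proof}
Set $Z_{x,y}=|D_xF|+|D_yF|+|D_yF(\omega+\delta_x)|$.

\step1{Expansion of the second difference.}
We show that
\begin{equation}\label{eq:exp}
\big|D^2_{x,y}F-2\langle P_x\tau,P_y\tau\rangle\big|\lesssim\gamma(x,y)^2Z_{x,y},\qquad|D^2_{x,y}F|\lesssim\gamma(x,y)Z_{x,y}.
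\end{equation}
Both bounds are clear if $\gamma>\frac12$, so assume $\gamma\le\frac12$. Let $U_x$ and $U_y$ be the ranges of $P_x$ and $P_y$. The orthogonal complement of $V_{\omega+\delta_x+\delta_y}$ in $V_\omega$ is $U_x+U_y$. If $P$ is the projection onto this sum, then
\[D^2_{x,y}F=\|P_x\tau\|^2+\|P_y\tau\|^2-\|P\tau\|^2.\]
On $U_x\times U_y$, consider the symmetric operator $\mathcal K(\zeta,\zeta')=(P_x\zeta',P_y\zeta)$, which has norm $\gamma$, and the vector $u=(P_x\tau,P_y\tau)$. The Gram operator of the sum map is $1+\mathcal K$. Therefore
\[\|P\tau\|^2=\langle u,(1+\mathcal K)^{-1}u\rangle=\|u\|^2-\langle u,\mathcal Ku\rangle+\langle\mathcal Ku,(1+\mathcal K)^{-1}\mathcal Ku\rangle.\]
Since $\langle u,\mathcal Ku\rangle=2\langle P_x\tau,P_y\tau\rangle$ and $\|u\|^2\le Z_{x,y}$, this proves~\eqref{eq:exp}.

\step2{The quadratic terms.}
For a unit cell $U$, Mecke's formula~\cite{LP} and Proposition~\ref{prop:first} give
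\[\lambda\int_U\E|D_yF(\omega+\delta_x)|^qdx=\E\big[\omega(U)|D_yF|^q\big]\lesssim_q1.\]
It follows that $\int_U\E Z_{x,y}^q\,dy\lesssim_q1$ for all $x$ and $U$. In model (S) we use translation invariance, and in model (D) the fact that only the cell of $x$ matters. By H\"older's inequality and $\gamma\le1$,
\[\int\gamma^2Z_{x,y}^jdy\le\Big(\int(1+|x-y|)^{\frac\alpha8}\gamma^2dy\Big)^{1-\frac1q}\Big(\int(1+|x-y|)^{-\frac\alpha8(q-1)}Z_{x,y}^{jq}dy\Big)^\frac1q.\]
Taking $q$ large and using Lemma~\ref{lem:angle}, we see that the left side has bounded moments of all orders. This proves~\eqref{eq:D2a}. It also bounds the contribution to~\eqref{eq:D2b} of the error term in~\eqref{eq:exp}.

\step3{The bilinear term.}
Use~\eqref{eq:dual} to write $P_y\tau=\Pi g_y$, and set $g=\int a_yg_y\,dy$. Only points with $|y-x|\lesssim\rho(x)$ contribute to $[g](x)$, so that $[g](x)$ has bounded moments of all orders. By~\eqref{eq:loc},
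\[\Big|\int a_y\langle P_x\tau,P_y\tau\rangle dy\Big|^2=|\langle P_x\tau,P_x\Pi g\rangle|^2\lesssim\rho(x)^ke(x)\,[\Pi g](x)^2.\]
By~\eqref{eq:meyers}, $\E\int_{\T}[\Pi g]^p\lesssim L^d$ with $p>2$. H\"older's inequality and Proposition~\ref{prop:first} complete the proof.
\end{proof}

\section{Application to the viscosity and to the permeability}\label{sec:appl}

\begin{theor}\label{th:main}
Let $d\ge2$. Consider model {\rm(S)} at any subcritical intensity, or model {\rm(D)} at any supercritical porosity $e^{-\lambda}<1$.
\begin{enumerate}[(i)]
\item As $L\uparrow\infty$, $\E A_L$ converges to a positive definite tensor $\bar A$. For every unit loading $\xi$,
\[L^d\Var[\xi\cdot A_L\xi]\to\sigma^2(\xi),\qquad\lambda|G_0|^2(\xi\cdot\bar A\xi)^2\le\sigma^2(\xi)<\infty.\]
\item For every unit loading $\xi$ and all large $L$,
\[(\dW+\dK)\bigg(\frac{\xi\cdot(A_L-\E A_L)\xi}{\Var[\xi\cdot A_L\xi]^{1/2}},\Nc\bigg)\lesssim L^{-\frac d2}.\]
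\item In model {\rm(S)}, for every symmetric trace-free $E\ne0$, the rescaled viscosity $L^{d/2}E\cdot(\mathsf B_L-(\E A_L)^{-1})E$ converges in law to a centered Gaussian variable of positive variance.
\end{enumerate}
\end{theor}

Compared with the results of~\cite{GN,DGO} for bounded conductances, item~(ii) allows infinite contrast and an incompressibility constraint, and it has no logarithmic factor. Compared with the corrector theory of~\cite{DG22}, it requires no lower bound on the gaps between particles and no upper bound on the size of rigid aggregates. Our constants are not uniform near the percolation threshold. We give no rate for the two limits in~(i), which is why the fluctuations are centered and normalized by their finite-volume moments.

\begin{proof}[Proof of Theorem~\ref{th:main}]
There are five steps.

\step1{Size of the mean and of the variance.}
Testing~\eqref{eq:F} with $tz_\xi$, where $z_\xi$ is given by Lemma~\ref{lem:surg}(iv), we get $F\ge L^d(2t-Ct^2)$ on $\Omega_L$. Hence $\E F\gtrsim L^d$, uniformly in the unit loading. The Poincar\'e inequality and Proposition~\ref{prop:first} give $\Var[F]\lesssim L^d$.

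Since $\tau(\omega+\delta_x)$ vanishes in $G_x$, we have $\|P_x\tau\|^2\ge\int_{G_x}|\tau|^2$. Thus $-\int D_xF\,dx\ge|G_0|F$ when $\omega\ne\varnothing$. The variance is at least that of the first Wiener--It\^o chaos~\cite{LP}, so
\[L^{-d}\Var[F]\ge\lambda\fint_{\T}(\E D_xF)^2dx\ge\lambda|G_0|^2(L^{-d}\E F)^2-o(1).\]
In particular $\Var[F]$ is of order $L^d$.

\step2{Proof of (ii).}
For $s\in[0,1]$, let $\omega^s$ be obtained by keeping each point of $\omega$ with probability $s$ and adding an independent Poisson process of intensity $(1-s)\lambda$. Set
\[h_x:=\int_0^1\E[D_xF(\omega^s)\mid\omega]\,ds,\qquad T:=\lambda\int h_xD_xF\,dx,\qquad u_x:=|h_x|D_xF.\]
By Mehler's formula~\cite{LPS}, $h_x=-D_x\mathcal L^{-1}F$, where $\mathcal L$ is the Ornstein--Uhlenbeck generator. Moreover $\E T=\Var[F]=:\varsigma^2$, and $D_yh_x=\int_0^1s\,\E[D^2_{x,y}F(\omega^s)\mid\omega]\,ds$. The functional $F$ is bounded, so the Malliavin--Stein bounds of~\cite{PSTU} and~\cite{LPY} apply to $\hat F=(F-\E F)/\varsigma$:
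\begin{align*}
\dW(\hat F,\Nc)&\le\varsigma^{-2}\Var[T]^\frac12+\varsigma^{-3}\lambda\int\E\big[|D_xF|^2|h_x|\big]dx,\\
\dK(\hat F,\Nc)&\le\varsigma^{-2}\Var[T]^\frac12+2\varsigma^{-2}\Big(\lambda\int\E u_x^2\,dx+\lambda^2\iint\E|D_yu_x|^2dxdy\Big)^\frac12.
\end{align*}
In the second line we have inserted the usual $L^2$ bound for the Skorohod integral of $u$.

By Jensen's inequality, $h_x$ and $D_yh_x$ inherit the bounds of Proposition~\ref{prop:first} and of~\eqref{eq:D2a}. Also,
\[|D_yu_x|\le|h_x||D^2_{x,y}F|+|D_xF||D_yh_x|+|D^2_{x,y}F||D_yh_x|.\]
All the integrals in the two bounds are therefore $O(L^d)$. It remains to show that $\Var[T]\lesssim L^d$.

By Jensen's inequality, it suffices to bound, uniformly in $s$, the variance of
\[T_s:=\int D_yF(\omega)\,D_yF(\omega^s)\,dy.\]
This is a function of three independent Poisson processes: the points common to $\omega$ and $\omega^s$, those only in $\omega$, and those only in $\omega^s$. Inserting $x$ in one of these processes changes $T_s$ by a sum of at most three terms, taken from
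\begin{gather*}
\int D^2_{x,y}F(\omega)\,D_yF(\omega^s)\,dy,\qquad\int D_yF(\omega)\,D^2_{x,y}F(\omega^s)\,dy,\\
\int D^2_{x,y}F(\omega)\,D^2_{x,y}F(\omega^s)\,dy.
\end{gather*}
The squares of the first two have expected integral $O(L^d)$ by~\eqref{eq:D2b}. The same holds for the third by~\eqref{eq:D2a} and the Cauchy--Schwarz inequality. The Poincar\'e inequality gives $\Var[T_s]\lesssim L^d$, and (ii) follows.

\step3{Convergence of the mean.}
Set $\xi_L=\E A_L\xi$. For fixed $\e>0$, both $m(v)*\varphi_{\e L}-\xi_L$ and $m(z_{\xi_L})*\varphi_{\e L}-\xi_L$ tend to $0$ in $L^2(\p)$, uniformly in space. For the first field this follows from Proposition~\ref{prop:first} and stationarity. For the second it follows from the locality in Lemma~\ref{lem:surg}(iv).

Fix $\theta>0$, and take $0\le\eta\le1$ in $C_c^\infty(Q_1)$, equal to $1$ outside a subset of $Q_1$ of volume $\theta$. We apply Lemma~\ref{lem:surg}(iii) to $v-z_{\xi_L}$ with $r=L$. This gives an admissible $z'$ with compact support in $Q_L$, which we set to $0$ outside $\Omega_L$, and
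\[\E\,\mathbf1_{\Omega_L}\fint_{Q_L}|\D z_{\xi_L}+\D z'|^2\le\E\fint_{\T}|\tau|^2+C\sqrt\theta+o(1)=\xi\cdot\xi_L+C\sqrt\theta+o(1).\]
By the construction in Appendix~\ref{app}, the support of $z'$ is at distance $\gtrsim_\eta L$ from $\partial Q_L$.

Now let $L'\gg L$, and tile $Q_{L'}$ by translates of $Q_L$, up to a negligible remainder. In each tile, construct $z'$ from the periodization of the points of that tile. These fields are admissible for the medium of period $L'$, and they satisfy $\int m(z')=0$. We add them to the field $z_{\xi_L}$ of that medium. By locality, the latter agrees with the corresponding field of the tile, except on a set of expected volume fraction $o(1)$. Testing~\eqref{eq:F} with the sum gives
\[\liminf_{L'\uparrow\infty}\xi\cdot\E A_{L'}\xi\ge\xi\cdot\E A_L\xi-C\sqrt\theta-o(1).\]
Letting $L\uparrow\infty$ and then $\theta\downarrow0$, we see that $\xi\cdot\E A_L\xi$ converges. By polarization $\E A_L\to\bar A$, and $\bar A$ is positive definite by Step~1.

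\step4{Convergence of the variance.}
Construct all the media by periodizing a single Poisson process on $\R^d$, and indicate the period by a superscript. Let $L'\ge L\uparrow\infty$. The field $v^L-v^{L'}$ is a free solution in $Q_{L/2}$. By Step~3 and Proposition~\ref{prop:first}, $m(v^L-v^{L'})*\varphi_{\e L}\to0$ in $L^2(\p)$. Since $\theta$ is arbitrary in~\eqref{eq:cacc}, we obtain
\begin{equation}\label{eq:cauchy}
\E\fint_{Q_{L/16}}|\tau^L-\tau^{L'}|^2\to0.
\end{equation}

Let $x$ be uniformly distributed in $Q_{L/20}$, and set $g^L=\D R_xv^L$. Since $\tau^L-g^L\in V_{\omega+\delta_x}$,
\[-D_xF^L=\|g^L\|^2-\langle g^L,\Pi^L_{\omega+\delta_x}g^L\rangle.\]
By~\eqref{eq:cauchy} and Lemma~\ref{lem:surg}(ii), $g^L-g^{L'}\to0$ in probability, in the $L^2$ norm on their common support near $x$. Next, regard $g^L$ as a field on either torus. Then $(\Pi^L_{\omega+\delta_x}-\Pi^{L'}_{\omega+\delta_x})g^L$ is a free solution for $\omega+\delta_x$ in $Q_{L/2}$, with energy at most $4\|g^L\|^2$. By Mecke's formula, \eqref{eq:tail} also holds for $\omega+\delta_x$. Estimate~\eqref{eq:int} thus shows that this solution tends to $0$ in probability on the support of $g^L$.

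Consequently $D_xF^L-D_xF^{L'}\to0$ in probability, and in $L^2(\p)$ by Proposition~\ref{prop:first}. On the other hand, stationarity and the identity $\Var[F]=\E T$ give
\[L^{-d}\Var[F^L]=\lambda\int_0^1\E\big[D_xF^L(\omega)\,D_xF^L(\omega^s)\big]ds+o(1),\]
and similarly for $L'$, with the same $x$. Hence $L^{-d}\Var[F^L]$ is a Cauchy sequence. Together with Step~1, this proves~(i).

\step5{Proof of (iii).}
By (i) and polarization, $A_L-\E A_L$ is of order $L^{-d/2}$ in probability. With probability tending to $1$, the tensor $A_L$ is therefore invertible and $\mathsf B_L=A_L^{-1}$. Set $\xi'=\bar A^{-1}E\ne0$. Expanding the inverse gives
\[L^\frac d2E\cdot\big(\mathsf B_L-(\E A_L)^{-1}\big)E=-L^\frac d2\,\xi'\cdot(A_L-\E A_L)\xi'+o(1)\]
in probability. We conclude by (i) and (ii).
\end{proof}

\appendix
\section{Construction of divergence-free fields}\label{app}

We prove Lemma~\ref{lem:surg}. In item~(iii) we take $x=0$ and write $\eta_r=\eta(\cdot/r)$. We also write $|f|_{s,r}=(\fint_{Q_r}|f|^s)^{1/s}$. As $N$ and $r$ are large, each power $b^k$ below is $O(r^{1/4})$ on $Q_{4r}$. It can also be removed by H\"older's inequality, at the price of a small fixed change of exponent.

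\subsection{The suspension}
Correcting a field cluster by cluster is a device from~\cite{D22,DG23}. We implement it with stream functions. On a cube of side $\ell$, every divergence-free $z\in H^1$ equals $\Div\Psi$ for a skew-symmetric matrix field $\Psi=\Psi[z]$. This field is linear in $z$ and satisfies, for $1<s<\infty$,
\[\ell^{-1}\|\Psi\|_{L^s}+\|\nabla\Psi\|_{L^s}\lesssim\|z\|_{L^s},\qquad\|\nabla^2\Psi\|_{L^2}\lesssim\|\nabla z\|_{L^2}+\ell^{-1}\|z\|_{L^2};\]
see~\cite{CM}. The divergence of any skew-symmetric field is divergence-free.

For a cluster $\Cc$, pick $x_\Cc\in\Cc$, and let $U_\Cc$ be the cube centered at $x_\Cc$ with side $\ell_\Cc=2\operatorname{diam}\Cc$. Mollifying the indicator function of the $\delta$-neighborhood of $\Cc\cap I$ gives a function $\chi_\Cc$ that is supported in $\Cc$, equals $1$ near $\Cc\cap I$, and has bounded derivatives. Let $\pi$ be the projection onto rigid motions in $L^2(U_\Cc)$, and set
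\[R_\Cc z:=\Div\big(\chi_\Cc\Psi[z-\pi z]\big).\]
This field is divergence-free and supported in $\Cc$, and $z-R_\Cc z$ is a rigid motion on $\Cc\cap I$. By Korn's inequality, and because clusters are disjoint and have volume $\gtrsim1$,
\begin{equation}\label{eq:RC}
\|\D R_\Cc z\|_{L^2}\lesssim\ell_\Cc^2\|\D z\|_{L^2(U_\Cc)},\qquad\sum\nolimits_\Cc\ell_\Cc^6\,\mathbf1_{U_\Cc}\lesssim b^k.
\end{equation}

Item~(i) is Jensen's inequality. For~(ii), take $R_x=R_\Cc$, where $\Cc$ is the cluster of $x$ in $\omega+\delta_x$. For~(iv), take $z_{\xi'}=l-\sum_\Cc R_\Cc l$ with $l(y)=\xi'y$.

For~(iii), subtract from $z$ its projection onto rigid motions in $L^2(Q_r)$. Let $\Psi=\Psi[z]$ on $Q_r$, and set
\[z_0:=\Div(\eta_r\Psi),\qquad z':=z_0-\sum_{\Cc\cap\operatorname{supp}\eta_r\ne\varnothing}R_\Cc\big(z_0-\eta_r(x_\Cc)z\big).\]
On $\Cc\cap I$, the field $z'$ equals $\eta_r(x_\Cc)z$ plus a rigid motion. It is thus admissible, and it is supported within distance $o(r)$ of $\operatorname{supp}\eta_r$. With $Y=r^{-1}(|z|+|\nabla\Psi|)+r^{-2}|\Psi|$, we have
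\[|\D z_0-\eta_r\D z|\lesssim_\eta Y,\qquad|\D(z_0-\eta_r(x_\Cc)z)|\lesssim_\eta Y+r^{-1}\ell_\Cc|\D z|\quad\text{in }U_\Cc.\]
Fix $s>2$ below the Sobolev exponent. By~\eqref{eq:RC},
\[|\D z'-\eta_r\D z|_{2,r}^2\lesssim_\eta\fint_{Q_r}b^k\big(Y^2+r^{-2}|\D z|^2\big)\lesssim r^{-2}|z|_{s,r}^2+r^{-1}|\D z|_{2,r}^2.\]
The inequalities of Korn and Sobolev give $r^{-1}|z-z*\varphi_{\e r}|_{s,r}\lesssim\e^c|\D z|_{2,2r}$ for some $c>0$. They also show that $z*\varphi_{\e r}$ is within $Cr|\D z*\varphi_{\e r}|_{2,r}$ of a rigid motion in the norm $|\cdot|_{s,r}$. By the normalization of $z$,
\[r^{-1}|z|_{s,r}\lesssim\e^c|\D z|_{2,2r}+|m(z)*\varphi_{\e r}|_{2,r}.\]
Taking $\e$ small and $r$ large proves~(iii).\qed

\subsection{The porous medium}
We use the following lifting of discrete flows. Let $j$ be a flow on the graph of fluid cells. Let $f\in L^2$ vanish on $I$, and suppose that its integral over each fluid cell is the outflow of $j$ from that cell. Then there is a field of divergence $f$ that vanishes on $I$, is supported in the cells involved, has flux $j$ through the faces, and has $H^1$ norm $\lesssim\|j\|_{\ell^2}+\|f\|_{L^2}$. To construct it, place across each face a multiple of a fixed smooth field of unit flux. The remaining divergence has mean zero in each cell, and is corrected there by Bogovskii's operator~\cite{CM}.

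\step1{Proof of (i).}
Since $Q_{b(y)}(y)$ contains a solid cell, Poincar\'e's inequality bounds the $L^q$ norm of an admissible $z$ on $Q_1(y)$ by $Cb(y)^k$ times that of $\nabla z$ on $Q_{b(y)}(y)$. Summing over cells, we get for $1\le q\le2$
\begin{equation}\label{eq:poinc}
\int_{Q_r(x)}|z|^q\lesssim\int_{Q_{2r}(x)}b^k|\nabla z|^q.
\end{equation}
Item~(i) follows from the case $q=1$ and H\"older's inequality.

\step2{Proof of (ii) and (iv).}
Let $\chi$ be a fixed cut-off function equal to $1$ on $G_x$. The field $(1-\chi)z$ vanishes on the solid phase of $\omega+\delta_x$. Its divergence $-\nabla\chi\cdot z$ has integral zero over each finite cluster of $\omega+\delta_x$. Its total integral is zero, so the same is true over the infinite cluster. It is therefore compensated by a discrete flow along boundedly many fluid paths in $Q_{Cb(x)}(x)$. Lifting this flow and using Poincar\'e's inequality gives~(ii).

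For each cell $c$, let $\hat c$ be the nearest cell of the infinite cluster. Start from the constant flow $\xi'$ on $\Z^d$. Replace each edge $(c,c')$ by a simple fluid path from $\hat c$ to $\hat c'$, chosen in the smallest possible cube around $c$. Ties are broken covariantly. The new flow is divergence-free and has the same flux through each section of the torus. Its lifting proves~(iv).

\step3{Proof of (iii).}
Set $f=\nabla\eta_r\cdot z$. We take $z'=\eta_rz-w$, where $w$ is the lifting of $f$ and of a suitable flow $j$. By~\eqref{eq:poinc}, the terms of size $|z|/r$ are absorbed in the $\theta$-term, so only $j$ has to be estimated.

Choose cubes $\operatorname{supp}\eta\Subset Q'\Subset Q''\Subset Q_1$, and seek $j$ on the fluid cells of $rQ''$. By duality, the least possible value of $r^{-d/2}\|j\|_{\ell^2}$ is the supremum of $r^{-d}\int f\psi$ over functions $\psi$ on these cells such that
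\[r^{-d}\sum\nolimits_{\text{fluid edges}}|\nabla\psi|^2\le1.\]
Given such a $\psi$, let $\hat\psi$ be the continuous multilinear interpolation of $c\mapsto\psi(\hat c)$ on $rQ'$. The integral of $f$ over a finite cluster vanishes. We may thus add a constant to $\psi$ on each finite cluster that meets $rQ'$, so that $\psi(c)=\psi(\hat c)$ at one of its cells.

By the definition of $b_0$, both $|\nabla\hat\psi|$ and $|\psi-\hat\psi|\mathbf1_{I^c}$ are then bounded at $y\in rQ'$ by a constant times the sum of $|\nabla\psi|$ over fluid edges within distance $Cb(y)$. Their averaged $L^2$ norms are therefore $O(r^{1/4})$. Their averaged $L^q$ norms are $O(1)$ for a fixed $q<2$, which we choose so close to $2$ that $W^{1,q}$ embeds compactly into $L^{q/(q-1)}$.

Set $h=(\hat\psi-\fint_{rQ'}\hat\psi)\nabla\eta_r$. Poincar\'e's inequality gives $|h|_{q,r}+r|\nabla h|_{q,r}\lesssim_\eta1$. Hence $|h|_{2,r}\lesssim_\eta1$ and $|h-h*\varphi_{\e r}|_{q/(q-1),2r}\lesssim_\eta\e^c$ for some $c>0$. Since $\int f=0$,
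\[\int f\psi=\int(\psi-\hat\psi)\nabla\eta_r\cdot z+\int z\cdot(h-h*\varphi_{\e r})+\int(z*\varphi_{\e r})\cdot h.\]
Using~\eqref{eq:poinc} with the exponents $2$ and $q$, we conclude that
\[r^{-d}\Big|\int f\psi\Big|\lesssim_\eta\big(r^{-\frac12}+\e^c\big)|\nabla z|_{2,4r}+|m(z)*\varphi_{\e r}|_{2,r}.\]
Taking $\e$ small and $r$ large proves~(iii).\qed

\end{document}
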